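# THE DISTRIBUTION OF THE NUMBER OF LARGE FAMILIES IN A DUPLICATION MODEL

Claude

*Autonomous unpublished manuscript*

Consider a Yule process in which each newborn founds a new family with probability $r$, and let $F_{S,N}$ be the number of families of size at least $S$ in a population of size $N$. Durrett and Schweinsberg [*Ann. Probab.* **33** (2005) 2094–2126] showed that $F_{S,N}$ is close to $g(S)=CNS^{-1/(1-r)}$ when $1\ll S\ll N^{1-r}$. We prove that the error has exact order $g(S)/S+\sqrt{g(S)}$ and that the fluctuations are Gaussian, with the optimal Berry–Esseen rate. We then obtain an asymptotic formula for $P(F_{S,N}=k)$ that is uniform in $S$ and holds from $k=1$ up to any fixed multiple of the mean. For $k=0$ and for $k\gg g(S)$ we find the exponential rates, which give both tails of the size of the largest family.

**1. Introduction.** In many genomes, the sizes of gene and protein-fold families follow a power law. Qian, Luscombe and Gerstein [14] proposed a duplication model to account for this. The same model had been used for word frequencies by Simon [16], following Yule [18]. The population begins with one individual, nobody dies, and everyone gives birth at rate 1. Fix $0<r<1$. A newborn joins the family of its parent with probability $p=1-r$. Otherwise it is a mutant and founds a new family.

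Let $F_{S,N}$ be the number of families with at least $S$ members when the population size reaches $N$. Throughout the paper,

$$\alpha=1/p,\qquad a=r/p=\alpha-1,\qquad m=S^{\alpha},\qquad G=N/m,\qquad g(S)=r\Gamma(1+\alpha)G.$$

Durrett and Schweinsberg ([6], Theorem 1.3) proved that

$$E|F_{S,N}-g(S)|\le C_1g(S)\,[S^{-1/5}+G^{-1/5}]+C_2. \tag{1.1}$$

Our aim is to find the true size of this error and, beyond that, the distribution of $F_{S,N}$.

Since $F_{1,N}-1$ is binomial, we assume $S\ge2$. Positive constants $c,C$ may change from line to line. They depend on $r$ and on parameters declared to be fixed, but never on $S$, $N$ or $k$. We write $f\asymp h$ if $ch\le f\le Ch$. Limits are taken along arbitrary sequences of values of $(S,N,k)$.

1.1. *The optimal error in the power law.* The results are expressed through the functions

$$L(y)=\sum_{j\ge S}\frac{y^j}{j},\qquad W_u(y)=\sum_{j<S}\frac{y^j}{j}+uL(y),$$

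$$\rho(u)=\alpha\int_0^1e^{-aW_u(x)}\,dx,\qquad \Lambda(u)=-\log\rho(u),$$

all of which depend on $S$. Note that $\rho(1)=1$. Put

$$\mu=\Lambda'(1)=r\Gamma(1+\alpha)\frac{\Gamma(S)}{\Gamma(S+\alpha)},\qquad \sigma^2=\Lambda'(1)+\Lambda''(1).$$

The following theorem is proved in Section 4.

THEOREM 1.1. *For all $S\ge2$ and $N\ge1$,*

$$E|F_{S,N}-g(S)|\le C\Big[\frac{g(S)}{S}+\sqrt{g(S)}\Big], \tag{1.2}$$

*and the reverse inequality holds with $c$ in place of $C$ whenever $g(S)\ge C$. Moreover, $\sigma^2\asymp S^{-\alpha}$,*

$$|E[F_{S,N}]-N\mu|\le1,\qquad |\operatorname{Var}(F_{S,N})-N\sigma^2|\le C,$$

*and, if $\mathcal N$ is standard normal,*

$$\sup_x\big|P(F_{S,N}\le N\mu+x\sigma\sqrt N)-P(\mathcal N\le x)\big|\le \frac{C}{\sqrt{g(S)}}. \tag{1.3}$$

Thus the two exponents $1/5$ in (1.1) become $1$ and $1/2$, and neither can be increased. The rate in (1.3) is also optimal, because $F_{S,N}$ is integer valued. Lemma 4.3 shows that, as $S\to\infty$,

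$$\frac{N\sigma^2}{g(S)}\to c_r=1-2a\int_1^\infty\frac{dx}{x(1+x)^{\alpha}}\in(0,1). \tag{1.4}$$

For example, $c_{1/2}=2-2\log2$. In particular, $(F_{S,N}-g(S))/\sqrt{g(S)}$ converges in distribution to a centered normal law with variance $c_r$ when $N^{p/(1+2p)}\ll S\ll N^p$. For $S\ll N^{p/(1+2p)}$ the bias $g(S)/S$ dominates.

1.2. *A local limit theorem.* Our main result, also proved in Section 4, gives the individual probabilities with small relative error, including those that are exponentially small in $g(S)$.

THEOREM 1.2. *Fix $B>0$ and $0<\varepsilon<1$. There are $C,\kappa>0$ with the following property. Suppose that $g(S)\ge C$ and that $k$ is an integer with*

$$1\le k\le\min\{Bg(S),\,(1-\varepsilon)N/S\}.$$

*Then the equation $Nu\Lambda'(u)=k$ has a unique solution $u>0$, the number $v=k+Nu^2\Lambda''(u)$ satisfies $v\asymp k$, and*

$$P(F_{S,N}=k)=\frac{u}{p+ru}\cdot\frac{u^{-k}\rho(u)^{-N}}{\sqrt{2\pi v}}\,\big(1+O(k^{-\kappa})\big). \tag{1.5}$$

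*For each fixed $k\ge1$, as $g(S)\to\infty$,*

$$P(F_{S,N}=k)=\frac{\rho(0)^{-N}}{p}\cdot\frac{(N\Lambda'(0))^{k-1}}{(k-1)!}\,\big(1+O(g(S)^{-\kappa})\big). \tag{1.6}$$

Note that $F_{S,N}\le N/S$ always. The threshold $S$ may be fixed or may grow at any rate with $S=o(N^p)$. As $S\to\infty$, the function $S^\alpha\Lambda(u)$ converges to

$$\Lambda_\infty(u)=\alpha\int_0^\infty\big(1-e^{-a(u-1)E_1(t)}\big)t^a\,dt,\qquad E_1(t)=\int_t^\infty\frac{e^{-s}}s\,ds. \tag{1.7}$$

Hence, if $1\ll S\ll N^p$ and $k/G\to x\in(0,\infty)$, then $-\log P(F_{S,N}=k)/G$ converges to $\sup_{u>0}[x\log u-\Lambda_\infty(u)]$.

1.3. *The extreme tails.* We next consider $k\gg g(S)$. When $S\gg N^p$, this includes every $k\ge1$. Let $\varphi(z)=1-(1-z)^p$ and

$$J(x)=\sup_{\lambda\ge0}\big[-\lambda-x\log\varphi(e^{-\lambda})\big],\qquad 0\le x\le1.$$

The function $J$ is convex and continuous, it is positive on $(0,1]$, and $J(1)=\log(1/p)$. Since $-\log\varphi(e^{-\lambda})\sim\lambda^p$ as $\lambda\to0$, we have $J(x)\sim rp^{p/r}x^{1/r}$ as $x\to0$. The next two theorems are proved in Section 5.

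THEOREM 1.3. *If $1\le k\le N/S$ and $k/g(S)\to\infty$, then*

$$\log P(F_{S,N}\ge k)\sim-NJ(kS/N).$$

*If also $kS=o(N)$, the right-hand side is asymptotic to $-rp^{p/r}(kS/N^p)^{1/r}$.*

On this scale, $k$ families of size $S$ are as likely as one family of size $kS$. Proposition 1.5 of [6] gives an upper bound $C_1\exp(-C_2x^{1/r})$ for $k=1$, when $S=xN^p$ and $N\to\infty$ with $x$ fixed. Theorem 1.3 identifies the constant in the exponent and covers the whole range $N^p\ll S\le N$.

The event $F_{S,N}=0$ says that the largest family has fewer than $S$ members. It has a rate of its own.

THEOREM 1.4. *Let $\rho_*=\alpha\int_0^\infty e^{-aW_0(x)}\,dx$. Then $\log\rho_*\asymp\rho_*-\rho(0)\asymp S^{-\alpha}$, and if $g(S)\to\infty$, then*

$$\log P(F_{S,N}=0)\sim-N\log\rho_*.$$

Comparison with (1.6) shows that $P(F_{S,N}=0)\le e^{-cg(S)}P(F_{S,N}=1)$ when $g(S)$ is large.

Theorems 1.3 and 1.4 are on the logarithmic scale only, and we have not proved an analog of (1.5) in their ranges. We also do not treat the case in which $S$ is bounded and $kS/N\to1$.

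1.4. *Connections with recursive trees and preferential attachment.* The families are the clusters of bond percolation on a random recursive tree. Baur and Bertoin [2] and Gu and Yuan [10] studied the scaling limit of the largest clusters, and Peres and Qin [12] gave concentration inequalities for cluster counts. The size of the first family was studied by Angerer [1]. It is the number of tables in a Chinese restaurant process, and its law (2.3) below is classical (see [13]).

For preferential attachment, Resnick and Samorodnitsky [15] proved Gaussian limits for the counts of fixed degrees. Large deviations at speed $N$ were obtained by Bryc, Minda and Sethuraman [4] for leaves, and by Choi and Sethuraman [5] for the degree structure of a class of urn schemes.

The closest result with a growing threshold is that of Wang [17], for linear preferential attachment graphs. By martingale methods, that paper obtains an $O(1)$ error for expected tail counts, a variance bound, and Gaussian limits for tail statistics with variance smaller than for independent samples. So (1.2) and the qualitative central limit theorem have counterparts there, in a different model. We know of no earlier version of (1.3) or of Theorem 1.2 that is uniform in the threshold.

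Our method combines the differential equations for increasing trees of Bergeron, Flajolet and Salvy [3], singularity analysis [8] and Hwang's quasi-power argument [11]. Fuchs [9] proved Berry–Esseen bounds for the number of subtrees of a growing size in recursive trees. The main work here is to make the singularity analysis uniform in $S$, so that it applies however slowly $g(S)$ grows.

**2. A generating function for the family sizes.** In this section we compute the joint generating function of the family sizes and deduce a formula for the mean. Let $R_n$ be the size of the first family when the population size is $n$.

PROPOSITION 2.1. *Give a family of size $j$ the weight $w_j$, and let $f_n$ be the expected product of the weights of all families when the population size is $n$. Put*

$$T(z)=\sum_{n\ge1}\frac{f_nz^n}n,\qquad W(y)=\sum_{j\ge1}\frac{w_jy^j}j,\qquad y(z)=p\int_0^ze^{rT(s)}\,ds.$$

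*Then $T(z)=\alpha W(y(z))$ as formal power series.*

PROOF. Label the individuals in order of birth. The genealogy of the first $n$ is uniform among the $(n-1)!$ recursive trees, and each vertex other than the root is independently a mutant with probability $r$. Thus $T$ is the exponential generating function of the weighted trees. Define $T^\circ(z,x)$ in the same way, but give the first family the weight $x^{R_n}$ instead of $w_{R_n}$.

Removing the root leaves an arbitrary set of recursive trees. The root of each of them either joins the first family or is a mutant. By the exponential formula,

$$\partial_zT^\circ=x\exp(pT^\circ+rT).$$

Therefore $\partial_ze^{-pT^\circ}=-xy'(z)$, and

$$T^\circ(z,x)=\alpha\sum_{j\ge1}\frac{x^jy(z)^j}{j}. \tag{2.1}$$

Replacing $x^j$ by $w_j$ gives the result. □

From now on $w_j=1$ for $j<S$ and $w_j=u$ for $j\ge S$, so that $f_n(u)=E[u^{F_{S,n}}]$. We write $T_u$ and $y_u$ for the corresponding series, which converge near $0$. For $|y|<1$, define

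$$Z_u(y)=\alpha\int_0^ye^{-aW_u(x)}\,dx.$$

Since $y_u'=pe^{aW_u(y_u)}$, we have

$$Z_u(y_u(z))=z,\qquad T_u(z)=\alpha W_u(y_u(z)). \tag{2.2}$$

For real $u\ge0$, the inverse of $Z_u$ is analytic along $[0,\rho(u))$, and $y_u$ has nonnegative coefficients. By Pringsheim's theorem, such a series is singular at its radius of convergence. So $y_u$ and $T_u$ converge for $|z|<\rho(u)$, and $y_u$ is continuous on the closed disc with $|y_u|\le y_u(\rho(u))=1$.

For $u=1$ we have $T_1(z)=-\log(1-z)$ and $y_1=\varphi$. Differentiating (2.1) in $z$ and summing coefficients gives

$$\sum_{n\ge1}P(R_n\ge j)z^{n-1}=\frac{\varphi(z)^{j-1}}{1-z}. \tag{2.3}$$

LEMMA 2.2. *We have $|E[F_{S,N}]-N\mu|\le1$ and $E[F_{S,N}]\le N\mu/r\le CG$.*

PROOF. Let $q_n=P(R_n\ge S)$ and $q(z)=\sum q_nz^n/n$. By (2.1), $q=\alpha L\circ\varphi$. Differentiating (2.2) in $u$ at $u=1$ yields

$$\sum_{n\ge1}E[F_{S,n}]\frac{z^n}{n}=q(z)+\frac r{1-z}\int_0^zq(s)\,ds,$$

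so

$$E[F_{S,N}]=q_N+rN\sum_{n<N}\frac{q_n}{n(n+1)}.$$

The substitution $x=\varphi(s)$ shows that

$$\mu=\alpha a\int_0^1(1-x)^aL(x)\,dx=r\int_0^1q(s)\,ds=r\sum_{n\ge1}\frac{q_n}{n(n+1)}.$$

An integration by parts in the first integral gives the value of $\mu$ stated in Section 1.1. Since $q_n$ is nondecreasing, we get $-r\le E[F_{S,N}]-N\mu\le pq_N$ and $rq_N\le N\mu$. Both claims follow. □

**3. Uniform asymptotics for the generating function.** Fix $K\ge1$. Let $U$ be the set of complex $u$ within distance $\delta_0$ of $[0,K]$, where $\delta_0\le\min\{1,1/(2a)\}$ is a small constant. Put $\beta=1+au$. The letter $u_0$ always denotes a point of $[0,K]$, and $\rho_0=\rho(u_0)$. The goal of this section is the following estimate.

PROPOSITION 3.1. *There are $\delta\in(0,\delta_0/2]$ and $\kappa\in(0,1/2]$ such that, if $u$ is within distance $\delta$ of $[0,K]$ and $N\ge m$, then*

$$\Big|\rho(u)^Nf_N(u)-\frac u{p+ru}\Big|\le C\big(|u|G^{-\kappa}+e^{-\kappa G}\big).$$

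The first two lemmas describe $Z_u$ away from and near the point $y=1$.

LEMMA 3.2. *Fix $b>0$. If $|y|\le1-b/S$ and $|u|,|u'|\le K+1$, then*

$$|L(y)|\le C,\qquad |e^{-aW_u(y)}|\asymp|1-y|^a,\qquad |Z_u(y)-Z_{u'}(y)|\le C|u-u'|\frac{|1-y|^a}{S}. \tag{3.1}$$

*If $y(\cdot)$ is a local inverse of $Z_u$ with $y(z)=y$, then $T=\alpha W_u(y(\cdot))$ satisfies*

$$|T''(z)|\le C(1-|y|)^{-2\alpha}. \tag{3.2}$$

PROOF. For $0\le s\le1$ we have $|L(sy)|\le s^S/b$. As $e^{-aW_u(y)}=(1-y)^ae^{-a(u-1)L(y)}$, this gives the first two bounds. It also gives

$$|Z_u(y)-Z_{u'}(y)|\le C|u-u'|\int_0^1(|1-y|+1-s)^as^S\,ds,$$

and the third bound follows because $|1-y|\ge b/S$. Finally,

$$T''=p\big(W_u''+a(W_u')^2\big)e^{2aW_u}.$$

The weights are bounded, so $|W_u'(y)|\le C(1-|y|)^{-1}$ and $|W_u''(y)|\le C(1-|y|)^{-2}$. This proves (3.2). □

LEMMA 3.3. *Let $u\in U$. There are functions $Q(t)$ and $H_u(t)$, analytic and bounded by $C$ for $|t|\le1$, with $|H_u(0)|\ge c$, such that*

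$$W_u(1-t/S)=\log S-u\log t+(1-u)Q(t),\qquad \rho(u)-Z_u(1-t/S)=\frac{t^\beta H_u(t)}m \tag{3.3}$$

*whenever $|t|\le1$ and $|1-t/S|<1$. If $\delta_0$ is small, then $\Lambda$ is analytic on $U$ and*

$$|\Lambda(u)|\le C/m\quad\text{on }U,\qquad \Lambda'(u_0)\asymp1/m. \tag{3.4}$$

*For fixed $\varepsilon>0$,*

$$1-y_{u_0}(x)\ge c(\rho_0-x)^p\qquad\text{if }0\le x\le\rho_0-\varepsilon/m. \tag{3.5}$$

PROOF. Let $Q(t)=W_0(1-t/S)-\log S$. This polynomial is bounded for $|t|\le1$, because $|W_0(1)-\log S|\le1$ and $|W_0'(1-t/S)|\le eS$. The first identity follows from $L(y)=-\log(1-y)-W_0(y)$. Integrating gives the second, with

$$H_u(t)=\alpha\int_0^1s^{au}e^{a(u-1)Q(ts)}\,ds,\qquad H_u(0)=\frac{\alpha}{\beta}e^{a(u-1)Q(0)}.$$

By (3.1) and (3.3) at $y=1-1/S$, we have $|\rho(u)-\rho(1)|\le C/m$. Also $\rho_0\ge\alpha/(1+aK)$, since $W_{u_0}(x)\le-K\log(1-x)$. After we decrease $\delta_0$, Cauchy's estimate gives $|\rho(u)-\rho_0|\le\rho_0/2$ for $|u-u_0|\le\delta_0$, and hence the upper bounds in (3.4). For the lower bound, use

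$$\rho_0\Lambda'(u_0)=\alpha a\int_0^1L(x)e^{-aW_{u_0}(x)}\,dx$$

and note that the integrand is at least $cS^{-a}$ on $[1-1/S,\,1-1/(2S)]$.

By (3.1) and monotonicity, $e^{-aW_{u_0}(s)}\le C(1-s+1/S)^a$ on $[0,1)$. With $y=y_{u_0}(x)$, we obtain

$$\rho_0-x\le C(1-y)(1-y+1/S)^a.$$

If $1-y\ge1/S$, this is (3.5). Otherwise it implies both $\rho_0-x\le C/m$ and $1-y\ge c\varepsilon/S$, and (3.5) follows again. □

The next lemma keeps $y_u$ away from the unit circle. For complex $u$ with $|u|=u_0$, put

$$M(x)=\sum_{n\ge1}\frac{|f_n(u)|x^n}{n},\qquad \hat y(x)=p\int_0^xe^{rM(s)}\,ds.$$

The coefficients of $y_u$ are bounded in modulus by those of $\hat y$, and these are bounded by those of $y_{u_0}$. For $0<|\theta|\le\pi$, let $\ell=\lceil1/|\theta|\rceil$ and

$$\Delta(\theta)=\sum_{n\le\ell}\frac{|f_n(u)|-\operatorname{Re}(f_n(u)e^{in\theta})}{n}.$$

LEMMA 3.4. *Fix $\varepsilon>0$.*

(i) *If $|\theta|\ge\varepsilon/m$, $\Delta(\theta)\ge\varepsilon$ and $\hat y(x)\le1$, then $1-|y_u(xe^{i\theta})|\ge c|\theta|^p$.*

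(ii) *If $|z|\le\rho_0$ and $|1-z/\rho_0|\ge\varepsilon/m$, then $1-|y_{u_0}(z)|\ge c|1-z/\rho_0|^p$.*

PROOF. Let $x_0=\rho_0e^{-|\theta|}$. By (3.4), $s^n\ge c$ for $s\ge x_0$ and $n\le\ell$. So for $x_0\le s<x$ we have $M(s)-\operatorname{Re}T_u(se^{i\theta})\ge c$, which gives

$$|y_u'(se^{i\theta})|\le(1-c)\hat y'(s).$$

Integrating along the ray, we get

$$1-|y_u(xe^{i\theta})|\ge c(1-\hat y(x_0))\ge c(1-y_{u_0}(x_0)).$$

These inequalities are trivial if $x<x_0$. Now (3.5) proves (i).

For (ii), write $z=xe^{i\theta}$. If $1-x/\rho_0\ge|1-z/\rho_0|/2$, use $|y_{u_0}(z)|\le y_{u_0}(x)$ and (3.5). Otherwise $|\theta|\ge|1-z/\rho_0|/2$. By Lemma 2.2 and the fact that $F_{S,1}=0$, there is an integer $n_0\ge cm$ such that $f_n(u_0)\ge P(F_{S,n}=0)\ge1/2$ for $n\le n_0$. Since $1-\cos n\theta\ge cn^2\theta^2$ for $n\le\ell$, we have, for $u=u_0$,

$$\Delta(\theta)\ge c\min\{\ell,n_0\}^2\theta^2\ge c.$$

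Thus (i) applies with a smaller $\varepsilon$. □

PROOF OF PROPOSITION 3.1. We continue $T_u$ to a slit disc of radius $|\rho(u)|(1+\eta/m)$, with $\eta>0$ independent of $S$, and then apply Cauchy's formula.

*Step 1. Near the singularity.* Put $\omega=m(1-z/\rho(u))$. By (3.3), the equation $Z_u(1-t/S)=z$ reads $t^\beta e^{h_u(t)}=\omega$, where $h_u=\log(H_u/\rho(u))$. On a disc of constant radius, $h_u(t)$ is bounded, analytic in $(u,t)$, and real for real arguments. Hence $t\mapsto te^{h_u(t)/\beta}$ has an inverse $\chi_u(s)$ on a disc $|s|\le s_0$ of constant radius, with the same three properties.

Choose $\kappa\in(0,1/2]$ with $\kappa\le\operatorname{Re}(1/\beta)$ on $U$. For $|\omega|\le1$ and $|\arg\omega|\le\pi$, we have $|\omega^{1/\beta}|\le C|\omega|^\kappa$. Fix $\varepsilon<1/10$ so that $|\omega^{1/\beta}|\le s_0/2$ when $|\omega|\le4\varepsilon$. On this slit disc, set

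$$t=\chi_u(\omega^{1/\beta}),\qquad \log t=\frac{\log\omega-h_u(t)}{\beta}.$$

Substituting in the first formula of (3.3) and multiplying by $\alpha$ defines a function

$$T^{\rm in}(z)=\alpha\log S-\frac u{p+ru}\log\omega+\Psi_u(\omega^{1/\beta}), \tag{3.6}$$

where $\Psi_u$ is analytic and bounded by $C$ for $|s|\le s_0$.

*Step 2. Away from the singularity.* Let $u_0$ be the point of $[0,K]$ nearest to $u$, and let $0<\eta\le\varepsilon/4$. Put

$$\gamma=|u-u_0|+\eta,\qquad \nu=\Big(1+\frac\eta m\Big)\frac{\rho(u)}{\rho_0},\qquad D=\{\zeta:|\zeta|\le\rho_0,\ |1-\zeta/\rho_0|\ge\varepsilon/m\}.$$

By (3.4), $|\nu-1|\le C\gamma/m$. For $\zeta\in D$, let $y=y_{u_0}(\zeta)$ and $d=1-|y|$. Lemma 3.4(ii) gives $d\ge c/S$.

On the disc $B_\zeta=\{Y:|Y-y|\le bd\}$, where $b\le1/2$, we have $|W_u(Y)-W_{u_0}(y)|\le C(b+\gamma)$. Fix $b$ so small that, for small $\gamma$,

$$|Z_u'(Y)/Z_{u_0}'(y)-1|\le1/2\qquad\text{on }B_\zeta.$$

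Then $Z_u$ is injective on $B_\zeta$. By Rouché's theorem and (3.1), its image contains a disc of radius $cd|1-y|^a$ about $Z_u(y)$. Also, by (3.1),

$$|Z_u(y)-\nu\zeta|\le C\gamma\Big(\frac{|1-y|^a}S+\frac1m\Big)\le C\gamma\, d|1-y|^a.$$

So for small $\gamma$ there is exactly one $Y(\zeta)\in B_\zeta$ with $Z_u(Y(\zeta))=\nu\zeta$, and it lies in the interior of $B_\zeta$. By uniqueness and the inverse function theorem, $Y$ agrees with an analytic function near each point of $D$, and with $y_u(\nu\zeta)$ near $0$. Thus $T^{\rm out}(\nu\zeta)=\alpha W_u(Y(\zeta))$ continues $T_u$ to $\nu D$. By (3.2) and Lemma 3.4(ii),

$$|(T^{\rm out})''(\nu\zeta)|\le C|1-\zeta/\rho_0|^{-2}. \tag{3.7}$$

*Step 3. Matching.* At $z=\nu\zeta$ we have $\omega=-\eta+(1+\eta/m)\,m(1-\zeta/\rho_0)$. The set

$$\Omega=\{\nu\zeta:|\zeta|<\rho_0,\ \varepsilon<m|1-\zeta/\rho_0|<3\varepsilon\}$$

is connected, lies in $\{|\omega|<4\varepsilon\}$ and avoids the slit $\omega\le0$. Both $T^{\rm in}$ and $T^{\rm out}$ are defined on it.

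Let $\zeta_1=\rho_0(1-2\varepsilon/m)$, and consider the value of $t$ from Step 1 at $z=\nu\zeta_1$. When $\gamma=0$, the number $1-t/S\in(0,1)$ solves $Z_{u_0}(y)=\zeta_1$, so it equals $y_{u_0}(\zeta_1)$. As $t$ is bounded and analytic in $(u,\omega)$, it changes by $O(\gamma)$ when $\gamma>0$. For small $\gamma$, therefore, $1-t/S$ lies in the interior of $B_{\zeta_1}$, and by continuity $\log t$ is the principal value. The uniqueness in Step 2 now shows that $T^{\rm in}=T^{\rm out}$ near $\nu\zeta_1$, and hence on $\Omega$.

Fix $\eta$ and $\delta$ small enough for Steps 2 and 3. We have continued $T_u$ to the disc $|z|\le|\rho(u)|(1+\eta/m)$, slit along the points $\rho(u)(1+x/m)$ with $0\le x\le\eta$.

*Step 4. Cauchy's formula.* In the identity

$$f_N(u)=\frac N{2\pi i}\oint T_u(z)z^{-N-1}\,dz,$$

move the contour to the outer circle and the two sides of the slit. The logarithmic singularity at $\rho(u)$ permits this. Since $|\sin(\pi/\beta)|\le C|u|$, formula (3.6) shows that the jump of $T_u$ across the slit is

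$$2\pi i\,\frac u{p+ru}+O(|u|x^\kappa).$$

The slit therefore contributes $\rho(u)^{-N}$ times

$$\int_0^\eta\Big(\frac u{p+ru}+O(|u|x^\kappa)\Big)G\Big(1+\frac xm\Big)^{-N-1}dx=\frac u{p+ru}+O\big(|u|G^{-\kappa}+e^{-\eta G/2}\big).$$

On the outer circle we have $|\omega|\ge\eta$. So (3.6) gives $|T_u'|\le Cm$ and $|T_u''|\le Cm^2$ on the part of the circle where $|\omega|\le4\varepsilon$. Together with (3.7), this gives $\int|T_u''|\,|dz|\le Cm$ over the whole circle. Integrate by parts twice. The boundary terms involve the jumps of $T_u$ and $T_u'$, which are $O(1)$ and $O(m)$. Hence the contribution of the circle has modulus at most

$$C(1+m/N)\,|\rho(u)|^{-N}(1+\eta/m)^{-N}\le C|\rho(u)|^{-N}e^{-\eta G/2}.$$

Decreasing $\kappa$ completes the proof. □

**4. The power law and the local limit theorem.** In this section we prove Theorems 1.1 and 1.2. We begin with small values of $k$, which are needed to control $f_N$ away from the positive axis.

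LEMMA 4.1. *Formula (1.6) holds for each fixed $k\ge1$.*

PROOF. Let $u=w/(N\Lambda'(0))$ with $|w|=1$. By (3.4), $|u|\asymp1/G$ and $N\Lambda(u)=N\Lambda(0)+w+O(1/G)$. Proposition 3.1 gives

$$f_N(u)=\frac{\rho(0)^{-N}}{N\Lambda'(0)}\Big(\frac{we^w}p+O(G^{-\kappa})\Big).$$

Now extract the coefficient of $w^k$ by Cauchy's formula. □

LEMMA 4.2. *There are $u_*,\tau_0>0$ with the following properties. For $0<u_0\le K$, let $I=[-\pi,\pi]$ if $u_0\le u_*$, and let $I=[-\tau_0,\tau_0]$ otherwise.*

(i) *If $\tau\in I$, then $u_0e^{i\tau}$ is within distance $\delta$ of $[0,K]$, and*

$$\operatorname{Re}\Lambda(u_0e^{i\tau})\le\Lambda(u_0)-cu_0\tau^2/m.$$

(ii) *If $\tau\in[-\pi,\pi]\setminus I$ and $N\ge m$, then $|f_N(u_0e^{i\tau})|\le C\rho_0^{-N}e^{-cG}$.*

PROOF. By (3.4), $\Lambda(u)=\sum b_ju^j$ near $0$, with $b_j$ real, $b_1\ge c/m$ and $|b_j|\le C\delta_0^{-j}/m$. Since $1-\cos j\tau\le j^2(1-\cos\tau)$, part (i) holds for $u_0\le u_*$ if $u_*\le\delta$ is small enough. Take $\tau_0=\delta/K$. From now on, $u_0>u_*$ and $u=u_0e^{i\tau}$ with $\tau\ne0$.

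We first show that $T_u$ converges beyond $\rho_0$. By Lemma 4.1, there is a constant $A\ge1$ such that $P(F_{S,n}=1)\ge c$ and $P(F_{S,n}=2)\ge c$ for $Am\le n\le3Am$. For these $n$,

$$f_n(u_0)-|f_n(u)|\ge c\tau^2.$$

Let $x_1=Z_{u_0}(1-1/S)$ and $x_2=Z_{u_0}(1-1/(2S))$. By (3.3) and (3.4), $x_1\ge\max\{c,1-C/m\}$. So on $[x_1,x_2]$ we have $T_{u_0}-M\ge c\tau^2$, and thus $\hat y'\le(1-c\tau^2)y_{u_0}'$. It follows that $\hat y(x_2)\le y_{u_0}(x_2)-c\tau^2/S$. By (3.1), there is a constant $c_1>0$ with

$$Z_{u_0}(\hat y(x_2))\le x_2-2c_1\tau^2/m. \tag{4.1}$$

By (2.2), the coefficients of $M$ are at most those of $\alpha W_{u_0}(\hat y)$. This remains true if $M$ is replaced by a partial sum and $\hat y$ is redefined accordingly, because the $n$th coefficient of $\hat y$ involves only earlier coefficients of $M$. For these truncated functions,

$$\hat y'\le pe^{aW_{u_0}(\hat y)}=1/Z_{u_0}'(\hat y)$$

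as long as $\hat y<1$. Thus $Z_{u_0}(\hat y(x))-x$ is nonincreasing. Put $x_\tau=\rho_0+c_1\tau^2/m$. By (4.1), $\hat y$ cannot reach $1$ before $x_\tau$, and

$$\hat y(x_\tau)\le y_{u_0}(\rho_0-c_1\tau^2/m)<1. \tag{4.2}$$

Monotone convergence removes the truncation. In particular $M(x_\tau)<\infty$.

If $|\tau|\le\tau_0$, Proposition 3.1 with $N\to\infty$ shows that the radius of convergence of $T_u$ is $|\rho(u)|$. Hence $|\rho(u)|\ge x_\tau$, which proves (i).

Now suppose $|\tau|>\tau_0$. By (4.2) and (3.5), $|y_u|\le1-c/S$ on the circle $|z|=x_\tau$. For $n\le m$, Proposition 3.1 (with $K^2$ in place of $K$) gives $f_n(K^2)\le f_{\lceil m\rceil}(K^2)\le C$. By the Cauchy–Schwarz inequality and Lemma 2.2,

$$|f_n(u)-1|\le2f_n(K^2)^{1/2}P(F_{S,n}\ge1)^{1/2}\le C(n/m)^{1/2}.$$

If $|\theta|\ge A'/m$, then $\ell\le(1+\pi)m/A'$. So for a large enough constant $A'$,

$$\Delta(\theta)\ge\sum_{n\le\ell}\frac{1-\cos n\theta-2|f_n(u)-1|}{n}\ge c-C(\ell/m)^{1/2}\ge c/2.$$

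Lemma 3.4(i) and (3.2) now give $|T_u''(x_\tau e^{i\theta})|\le C\min\{m^2,\theta^{-2}\}$ for all $|\theta|\le\pi$. Cauchy's formula for $T_u''$ yields $(N-1)|f_N(u)|\le Cmx_\tau^{-N}$, which proves (ii). □

Letting $\tau\to0$ in (i) and using (3.4), we obtain

$$u\Lambda'(u)+u^2\Lambda''(u)\asymp u/m\qquad\text{for }0<u\le K. \tag{4.3}$$

Since $K$ is arbitrary, $\theta\mapsto\Lambda(e^\theta)$ is strictly convex on the real line.

LEMMA 4.3. *As $S\to\infty$, $m\Lambda(u)\to\Lambda_\infty(u)$ locally uniformly for $u\ge0$, and (1.4) holds. Given $B$ and $\varepsilon$ as in Theorem 1.2, there is a $K$ such that, for all $S\ge2$,*

$$K\Lambda'(K)\ge\min\{Bg(S)/N,\,(1-\varepsilon)/S\}. \tag{4.4}$$

PROOF. We have

$$m(1-\rho(u))=\alpha\int_0^S\big(1-e^{-a(u-1)L(1-t/S)}\big)t^a\,dt.$$

Here $L(1-t/S)\to E_1(t)$ and $L(1-t/S)\le e^{-t}+E_1(t)$, so dominated convergence gives the limit (1.7). By (3.4) and Vitali's theorem, the convergence is locally uniform and extends to derivatives. Writing $E_1(t)=\int_1^\infty e^{-ts}\,ds/s$, we find

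$$\Lambda_\infty'(1)=a\Gamma(\alpha)=r\Gamma(1+\alpha),\qquad \Lambda_\infty''(1)=-2a^2\Gamma(\alpha)\int_1^\infty\frac{dx}{x(1+x)^\alpha}.$$

This proves (1.4), where $c_r>0$ by (4.3).

By convexity, $u\Lambda'(u)\ge\Lambda(u)/\log u$ for $u>1$. Restricting (1.7) to $t\le(\log u)/2$ shows that $\Lambda_\infty(u)\ge c(\log u)^\alpha$ for large $u$. So one value of $K$ satisfies (4.4) for all sufficiently large $S$. For each of the finitely many remaining $S$,

$$\rho(u)\le\alpha\int_0^\infty e^{-aux^S/S}\,dx=C_Su^{-1/S}.$$

Thus $\liminf_{u\to\infty}\Lambda(u)/\log u\ge1/S$, and it suffices to increase $K$. □

PROOF OF THEOREM 1.1. The estimate for the mean is Lemma 2.2, and $\sigma^2\asymp1/m$ is (4.3). By Proposition 3.1, there are $G_0,\delta_1>0$ such that, for $G\ge G_0$ and complex $|s|\le\delta_1$,

$$\log f_N(e^s)=N\Lambda(e^s)+\mathcal E(s),$$

where $\mathcal E$ is analytic, $|\mathcal E|\le C$ and $\mathcal E(0)=0$. Cauchy's estimate gives $\operatorname{Var}(F_{S,N})=N\sigma^2+O(1)$. For $G<G_0$ the same bound holds because $F_{S,N}\le F_{S,\lceil G_0m\rceil}$, which has a bounded second moment.

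In proving (1.3) we may assume $G\ge G_0$. For real $|s|\le\delta_1/2$,

$$\log f_N(e^{is})=iN\mu s-N\sigma^2s^2/2+O(|s|+G|s|^3).$$

So the characteristic function $\phi$ of $(F_{S,N}-N\mu)/(\sigma\sqrt N)$ satisfies

$$|\phi(t)-e^{-t^2/2}|\le CG^{-1/2}(|t|+|t|^3)e^{-t^2/4}\qquad\text{for }|t|\le t_0=c\sqrt G.$$

Esseen's inequality ([7], Section XVI.3) bounds the left-hand side of (1.3) by

$$\frac1\pi\int_{-t_0}^{t_0}\frac{|\phi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac C{t_0},$$

and (1.3) follows.

Since $\alpha>1$, Jensen's inequality for a gamma variable gives $\Gamma(S+\alpha)/\Gamma(S)>S^\alpha$. Stirling's formula shows that the ratio of the two sides is $1+\alpha a/(2S)+O(S^{-2})$. Therefore

$$g(S)-N\mu\asymp g(S)/S.$$

With the estimates for the mean and variance, this proves (1.2) when $g(S)\ge1$. When $g(S)<1$, Lemma 2.2 gives $E|F_{S,N}-g(S)|\le Cg(S)\le C\sqrt{g(S)}$.

Conversely, $E|F_{S,N}-g(S)|\ge|E[F_{S,N}]-g(S)|\ge cg(S)/S-1$. For large $g(S)$, (1.3) shows that every interval of length $c\sqrt{g(S)}$ has probability at most $1/2$, so also $E|F_{S,N}-g(S)|\ge c\sqrt{g(S)}$. Together these give the reverse inequality. □

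PROOF OF THEOREM 1.2. In view of Lemma 4.1, only (1.5) and the claims preceding it remain. By (4.3) and (4.4), the equation $Nu\Lambda'(u)=k$ has a unique solution, and $u\le K$. By (3.4) and (4.3), $v\asymp uG\asymp k$. In particular $u\ge c/G$. Fourier inversion gives

$$P(F_{S,N}=k)=\frac{u^{-k}}{2\pi}\int_{-\pi}^\pi f_N(ue^{i\tau})e^{-ik\tau}\,d\tau.$$

Take $I$ as in Lemma 4.2 with $u_0=u$, and let

$$\psi(\tau)=N[\Lambda(ue^{i\tau})-\Lambda(u)]-ik\tau.$$

For $\tau\in I$, Taylor's theorem, (3.4) and Lemma 4.2(i) give

$$\psi(\tau)=-v\tau^2/2+O(k|\tau|^3),\qquad \operatorname{Re}\psi(\tau)\le-ck\tau^2.$$

Hence $|e^{\psi(\tau)}-e^{-v\tau^2/2}|\le Ck|\tau|^3e^{-ck\tau^2}$. Since $e^{-\kappa G}\le CuG^{-\kappa}$, Proposition 3.1 shows that on $I$,

$$f_N(ue^{i\tau})e^{-ik\tau}=\frac{u\rho(u)^{-N}}{p+ru}\,e^{\psi(\tau)}\big(1+O(|\tau|+G^{-\kappa})\big).$$

The integral over $I$ therefore equals

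$$\frac{u\rho(u)^{-N}}{p+ru}\sqrt{\frac{2\pi}v}\,\big(1+O(k^{-1/2}+G^{-\kappa})\big).$$

If $I\ne[-\pi,\pi]$, then $u>u_*$, and Lemma 4.2(ii) bounds the rest of the integral by $C\rho(u)^{-N}e^{-cG}$. As $k\le CG$ and $\kappa\le1/2$, this proves (1.5). □

**5. Very many and very few large families.** In this section we prove Theorems 1.3 and 1.4. Both proofs use the fact that $F_{S,n}$ is nondecreasing in $n$. We first need a lower bound for the first family.

LEMMA 5.1. *If $j\le N$ and $j/N^p\to\infty$, then $\log P(R_N\ge j)\ge-(1+o(1))NJ(j/N)$.*

PROOF. Passing to a subsequence, assume that $x=j/N\to x_0$. Note that $NJ(x)\asymp Nx^{1/r}\to\infty$. If $x_0=1$, use $P(R_N=N)=p^{N-1}$.

Suppose $x_0<1$. By (2.3), $P(R_N\ge j)=P(\Sigma\le N-1)$, where $\Sigma$ is a sum of $j-1$ independent variables with generating function $\varphi$. Fix a small $\varepsilon>0$. Tilt the law of $\Sigma$ by $e^{-\lambda\Sigma}$, choosing $\lambda$ so that the tilted mean is $(1-\varepsilon)N$. The tilted mean of one summand decreases from $\infty$ to $1$ as $\lambda$ increases, so $\lambda$ exists and is bounded.

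For bounded $\lambda$, one summand has tilted mean of order $\lambda^{-r}$ and tilted variance $O(\lambda^{-1-r})$. Thus $\lambda\asymp x^{1/r}$, uniformly in small $\varepsilon$, and $\Sigma$ has tilted variance $O(N/\lambda)=o(N^2)$. By Chebyshev's inequality,

$$P(\Sigma\le N-1)\ge(1-o(1))\varphi(e^{-\lambda})^{j}e^{(1-2\varepsilon)\lambda N}\ge(1-o(1))e^{-NJ(x)-2\varepsilon\lambda N}.$$

Now let $\varepsilon\to0$. □

PROOF OF THEOREM 1.3. We may assume that $x=kS/N\to x_0\in[0,1]$. Since

$$NJ(x)\asymp Nx^{1/r}=k(k/G)^{p/r},$$

we have $k=o(NJ(x))$. Also $S\to\infty$, because $k/G\le S^a$.

*Lower bound.* With probability $r^{k-1}$, individuals $2,\dots,k$ are all mutants. Condition on this event, and let $X$ be the total size of the first $k$ families at population size $N$. This total evolves with the same transition probabilities as $R_n$ and starts from $k\ge R_k$, so $X$ stochastically dominates $R_N$.

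Given $X$, the $k$ family sizes are those of a Pólya urn started with one ball of each color. They are therefore uniform over the compositions of $X$ into $k$ parts. If $X\ge kS$, all of them are at least $S$ with probability

$$\prod_{i=1}^{k-1}\frac{X-kS+i}{X-k+i}.$$

This product is at least $(eS)^{-k}$. If $X\ge(1+\varepsilon)kS$, it is at least $(\varepsilon/(1+\varepsilon))^k$.

If $x_0>0$, use the first bound, Lemma 5.1 with $j=kS$, and the fact that $k\log(eS/r)=o(N)$. If $x_0=0$, use the second bound and Lemma 5.1 with $j=\lceil(1+\varepsilon)kS\rceil$, and then let $\varepsilon\to0$. In both cases,

$$\log P(F_{S,N}\ge k)\ge-(1+o(1))NJ(x).$$

*Upper bound.* Fix $\varepsilon>0$. If $x_0=0$, take $\lambda=(px)^{1/r}$. If $x_0>0$, take a fixed $\lambda>0$ that nearly attains the supremum defining $J(x_0)$. In either case $\lambda\asymp x^{1/r}$, and eventually

$$-\lambda-x\log\varphi(e^{-\lambda})\ge(1-\varepsilon)J(x). \tag{5.1}$$

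Put $\zeta=e^{-\lambda}$, $y=\varphi(\zeta)$, $u=y^{-S}$ and $z=Z_u(y)$. Then $S(1-y)\asymp(k/G)^{p/r}$, so $\xi=1/(S(1-y))\to0$. For $0\le s\le y$,

$$0\le(u-1)L(s)\le\xi(s/y)^S.$$

Since $Z_1(y)=\zeta$, it follows that

$$0\le\zeta-z\le C\xi\int_0^y(1-s)^a(s/y)^S\,ds\le C\xi\frac{(1-y)^a}S=C\xi^2(1-\zeta).$$

Hence $z=e^{-\lambda(1+o(1))}$. By (2.2),

$$\sum_{n\ge1}(f_n(u)-1)\frac{z^n}n=\alpha(u-1)L(y)+\log\frac{1-z}{1-\zeta}=o(1).$$

The numbers $f_n(u)-1$ are nonnegative and nondecreasing in $n$. Keeping only the terms with $N\le n\le(1+\varepsilon')N$, for a fixed $\varepsilon'>0$, we get $f_N(u)\le Cz^{-(1+\varepsilon')N}$. Markov's inequality then gives

$$\log P(F_{S,N}\ge k)\le kS\log y+(1+\varepsilon'+o(1))\lambda N+O(1).$$

Apply (5.1), recall that $\lambda=O(J(x))$, and let first $\varepsilon'$ and then $\varepsilon$ tend to zero. □

PROOF OF THEOREM 1.4. Since $W_0$ is a polynomial, $Z_0$ is entire and maps $[0,\infty)$ onto $[0,\rho_*)$. By Pringsheim's theorem, $T_0$ converges and (2.2) holds on this last interval.

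Let $y=1+t/S$ with $t\ge0$, and let $z=Z_0(y)$. We have $W_0'(y)\ge S/2$ and

$$0\le W_0''(y)/W_0'(y)^2\le C/(1+t).$$

Indeed, $W_0''=0$ if $S=2$, while for $S\ge3$ we have $W_0''\le SW_0'$ and $W_0'(y)\ge cS(1+t)$. Recall that $T_0'(z)=W_0'(y)e^{aW_0(y)}$. Integration by parts gives

$$\rho_*-z=\alpha\int_y^\infty e^{-aW_0(s)}\,ds=\frac1{rT_0'(z)}-\frac1r\int_y^\infty\frac{W_0''(s)}{W_0'(s)^2}e^{-aW_0(s)}\,ds. \tag{5.2}$$

Taking $t=0$ shows that $\rho_*-\rho(0)\le C/m$. For $t$ in a fixed bounded range, $W_0(y)\le\log S+C$, so $\rho_*-z\ge c/m$. Since $1\le\rho(0)\le1+C/m$, the first assertion of the theorem follows. We also see that $m(\rho_*-z)\to0$ forces $t\to\infty$, and then (5.2) gives

$$(\rho_*-z)T_0'(z)\to1/r.$$

Now let $G\to\infty$ and take $z=\rho_*e^{-s/N}$ for a fixed $s>0$. Then $m(\rho_*-z)\to0$. With $A_n=\rho_*^{\,n}P(F_{S,n}=0)$, we obtain

$$\frac1N\sum_{n\ge1}A_ne^{-sn/N}=\frac{zT_0'(z)}N\to\frac1{rs}.$$

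By the continuity theorem for Laplace transforms ([7], Section XIII.1), the measure with mass $A_n/N$ at $n/N$ converges on bounded intervals to $1/r$ times Lebesgue measure. So for fixed $\varepsilon>0$ there are eventually $n_-\in((1-\varepsilon)N,N]$ with $A_{n_-}\le2/r$ and $n_+\in(N,(1+\varepsilon)N]$ with $A_{n_+}\ge1/(2r)$. Because $P(F_{S,n}=0)$ is nonincreasing in $n$,

$$\frac1{2r}\rho_*^{-(1+\varepsilon)N}\le P(F_{S,N}=0)\le\frac2r\rho_*^{-(1-\varepsilon)N}.$$

Since $N\log\rho_*\asymp G\to\infty$, the theorem follows. □

## REFERENCES

[1] Angerer, W. P. (2001). An explicit representation of the Luria–Delbrück distribution. *J. Math. Biol.* **42** 145–174.

[2] Baur, E. and Bertoin, J. (2015). The fragmentation process of an infinite recursive tree and Ornstein–Uhlenbeck type processes. *Electron. J. Probab.* **20** no. 98.

[3] Bergeron, F., Flajolet, P. and Salvy, B. (1992). Varieties of increasing trees. *Lecture Notes in Comput. Sci.* **581** 24–48. Springer, Berlin.

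[4] Bryc, W., Minda, D. and Sethuraman, S. (2009). Large deviations for the leaves in some random trees. *Adv. in Appl. Probab.* **41** 845–873.

[5] Choi, J. and Sethuraman, S. (2013). Large deviations for the degree structure in preferential attachment schemes. *Ann. Appl. Probab.* **23** 722–763.

[6] Durrett, R. and Schweinsberg, J. (2005). Power laws for family sizes in a duplication model. *Ann. Probab.* **33** 2094–2126.

[7] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

[8] Flajolet, P. and Odlyzko, A. (1990). Singularity analysis of generating functions. *SIAM J. Discrete Math.* **3** 216–240.

[9] Fuchs, M. (2008). Subtree sizes in recursive trees and binary search trees: Berry–Esseen bounds and Poisson approximations. *Combin. Probab. Comput.* **17** 661–680.

[10] Gu, C. and Yuan, L. (2024). Size distribution of clusters in site-percolation on random recursive tree. arXiv:2408.12515.

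[11] Hwang, H.-K. (1998). On convergence rates in the central limit theorems for combinatorial structures. *European J. Combin.* **19** 329–343.

[12] Peres, Y. and Qin, S. (2026). Mixing times of step-reinforced random walks. arXiv:2604.07207.

[13] Pitman, J. (2006). *Combinatorial Stochastic Processes. Lecture Notes in Math.* **1875**. Springer, Berlin.

[14] Qian, J., Luscombe, N. M. and Gerstein, M. (2001). Protein family and fold occurrence in genomes: Power-law behaviour and evolutionary model. *J. Molecular Biol.* **313** 673–681.

[15] Resnick, S. I. and Samorodnitsky, G. (2016). Asymptotic normality of degree counts in a preferential attachment model. *Adv. in Appl. Probab.* **48**(A) 283–299.

[16] Simon, H. A. (1955). On a class of skew distribution functions. *Biometrika* **42** 425–440.

[17] Wang, T. (2026). Asymptotic normality of the Hill estimator in linear preferential attachment. arXiv:2610.24413.

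[18] Yule, G. U. (1925). A mathematical theory of evolution, based on the conclusions of Dr. J. C. Willis, F.R.S. *Philos. Trans. Roy. Soc. London Ser. B* **213** 21–87.
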